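\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Little maps and Coxeter-Knuth graphs in type $D$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Little bumps for every generalized Cartan matrix with a positive null vector, and in particular for all classical and all affine types. In type $D$ the bumps act on signed reduced words. They realize the transition equations bijectively and commute with type $D$ Coxeter-Knuth moves. Two words are connected by bumps exactly when they have the same marked shifted recording tableau. This extends theorems of Hamaker and Young and of Billey, Hamaker, Roberts and Young to the last classical type. We also show that in affine types with at least three nodes, a class of words connected by bumps can contain more than one Grassmannian word, however the bumps are chosen.
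\end{abstract}
\maketitle

\section{Introduction}

There are two classical ways to expand a Stanley symmetric function \cite{Sta} into Schur functions. Edelman and Greene \cite{EG} insert each reduced word into a pair of tableaux. Lascoux and Sch\"utzenberger \cite{LaSc} iterate a transition equation until only Grassmannian permutations remain. Little \cite{Li} made the second method bijective by means of operations on reduced words now called \emph{Little bumps}. Hamaker and Young \cite{HY} then joined the two methods: bumps commute with Coxeter-Knuth moves, and two words are connected by bumps if and only if their recording tableaux agree.

Billey, Hamaker, Roberts and Young \cite{BHRY} proved the corresponding theorems for the hyperoctahedral group, with Kra\'skiewicz insertion \cite{Kr} in place of Edelman-Greene insertion. Their first open problem asks for Little bumps, Coxeter-Knuth relations and Coxeter-Knuth graphs in other types. They single out type $D$, where they had found no bump commuting with the relations. This paper addresses that problem.

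In type $D$ no bijection on ordinary reduced words can realize the transition equation. Indeed, the equation expresses the Stanley function of $s_2$ as the sum of those of the two generators at the fork of the diagram. The remedy, in every type, is to color the letters.

Let $(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $|I|\ge2$, simple roots $\alpha_i$ and Weyl group $W$, so that $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. We allow $I$ to be infinite if each row has finitely many nonzero entries. Fix positive integers $m=(m_i)_{i\in I}$, and call $m$ \emph{null} if $\sum_j a_{ij}m_j=0$ for all $i$. Let $R_m(w)$ be the set of reduced words for $w$ in which each letter $i$ is given one of $m_i$ colors. A \emph{weight} $\Lambda$ is an integer linear function on the root lattice that vanishes on all but finitely many $\alpha_i$. Its \emph{level} is $\lev\Lambda=\sum_i m_i\ip{\Lambda}{\alpha_i}$. For $v\in W$ put
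\[
X^{\pm}(v,\Lambda)=\bigsqcup_{\gamma} R_m(vs_\gamma)\times\{1,\dots,\pm\ip{\Lambda}{\gamma}\},
\]
where $\gamma$ runs over the positive real roots with $\ell(vs_\gamma)=\ell(v)+1$ and $\pm\ip{\Lambda}{\gamma}>0$. Write $[n]=\{1,\dots,n\}$.

\begin{thm}\label{t:general}
If $m$ is null and $\Lambda$ has level $L\ge0$, then the Little bump of Definition~\ref{d:bump} is a bijection
\[
X^+(v,\Lambda)\longrightarrow X^-(v,\Lambda)\ \sqcup\ \bigl(R_m(v)\times[\ell(v)+1]\times[L]\bigr).
\]
Conversely, if $|X^+(v,\Lambda)|=|X^-(v,\Lambda)|$ for all $v$ and all $\Lambda$ of level zero, then $m$ is null.
\end{thm}

Every affine matrix has a null vector, and so do the infinite classical diagrams. With all $m_i=1$ and $L=0$ one recovers Little's bijection, its affine type $A$ version on words \cite{LS1}, and \cite[Thm.~1.1]{BHRY}.

In type $D$ the null vector is $(1,1,2,2,\dots)$, and we record colors as signs. Write $\bar k=-k$. The letters $1$ and $\bar1$ stand for the two generators at the fork, and for $k\ge2$ both $k$ and $\bar k$ stand for $s_k$. Let $R^\pm(w)$ be the resulting set of \emph{signed reduced words}. An element $w$ of the group $D_\infty$ of even signed permutations is \emph{increasing} if $w(1)<w(2)<\cdots$. If $w$ is not increasing, let $(r,s)$ be the lexicographically last pair with $0<r<s$ and $w(r)>w(s)$, and put
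\[
v=wt_{rs},\qquad T(w)=\{vt_{ir}: i<r,\ i\ne0,-r,\ \ell(vt_{ir})=\ell(w)\}.
\]

\begin{thm}\label{t:transition}
If $w\in D_\infty$ is not increasing, the bump $B_{v,r}$ is a bijection from $R^\pm(w)$ to $\bigsqcup_{w'\in T(w)}R^\pm(w')$ that preserves descent sets. It therefore proves the transition equation $E_w=\sum_{w'\in T(w)}E_{w'}$ for type $D$ Stanley symmetric functions.
\end{thm}

We define Coxeter-Knuth moves $\tau_i$ and $\beta_i$ on signed reduced words, and an insertion $a\mapsto(P(a),Q(a))$. Here $Q(a)$ is a \emph{marked tableau}: a standard shifted tableau in which some off-diagonal entries are marked. As in \cite{HY,BHRY}, two words \emph{communicate} if a sequence of bumps takes one to the other. Our main result is the following.

\begin{thm}\label{t:main}
In type $D$, every Little bump commutes with every Coxeter-Knuth move. Moreover:
\begin{enumerate}
\item Two signed reduced words $a,b$ communicate if and only if $Q(a)=Q(b)$.
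\item For each marked tableau $T$ there is exactly one signed reduced word $a$ of an increasing element with $Q(a)=T$.
\end{enumerate}
\end{thm}

Let $CK_D(w)$ be the graph on $R^\pm(w)$ whose edges are the moves.

\begin{thm}\label{t:graph}
The components of $CK_D(w)$ are the fibers of $P$. On each component, $Q$ is a descent-preserving bijection onto all marked tableaux of one shape. The unmarked tableau underlying $Q(a)$ depends only on the absolute values of the letters of $a$. It is fixed by each $\tau_i$, and $\beta_i$ acts on it by Haiman's shifted dual equivalence $h_i$.
\end{thm}

Theorem~\ref{t:general} holds in affine types, but the uniqueness in Theorem~\ref{t:main} does not. Fix a node $0$, and call $w$ \emph{Grassmannian} if $\ell(ws_i)>\ell(w)$ for all $i\neq0$.

\begin{thm}\label{t:affine}
Let the Cartan matrix be affine with $|I|\ge3$, let $m$ be null, and let $\Lambda\ne0$ have level zero. For every choice of push rule on the orbit $W\Lambda$, some bump sends a word for a Grassmannian element to a word for a different Grassmannian element.
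\end{thm}

We comment on earlier work. The counting identity behind Theorem~\ref{t:general} can be derived from the dual graded graphs of Lam and Shimozono \cite{LS2}, and our bijection builds on their affine Little graph \cite{LS1}. At positive level it resembles the bounded bump of \cite{BHY}. Little bumps for involution words appear in \cite{HMP}. The type $D$ transition equation is due to Billey \cite{Bi}. Signed words are implicit in the nil-Coxeter formulas of \cite{FK,Lam} and are used in type $C$ in \cite{HPS}. The plan of proof, a local check that bumps commute with moves, is that of \cite{HY,BHRY}.

The Schur $P$-positivity of $E_w$, which follows from Theorem~\ref{t:graph}, is due to Billey and Haiman \cite{BH} and Tao Kai Lam \cite{Lam}. They work with flattened words, in which the two fork letters are identified. Our moves and insertion descend to flattened words, but we define them from scratch. We do not carry out a line-by-line comparison with the conventions of \cite{Lam}, and no proof depends on one.

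Section~\ref{s:background} collects background. Section~\ref{s:bumps} defines the bumps and proves Theorems~\ref{t:general} and~\ref{t:transition}. Section~\ref{s:moves} shows that bumps commute with the moves, and Section~\ref{s:insertion} completes the proofs of Theorems~\ref{t:main} and~\ref{t:graph}. Theorem~\ref{t:affine} is proved in Section~\ref{s:affine}. We end with open problems.

\section{Background}\label{s:background}

For a word $a=a_1\cdots a_p$, let $a^{(i)}$ be the word with $a_i$ deleted, and put $\gamma_i(a)=s_{a_p}\cdots s_{a_{i+1}}\alpha_{a_i}$. If $a^{(i)}$ represents $v$, then $a$ represents $vs_{\gamma_i(a)}$. If $a$ is reduced, the $\gamma_i(a)$ are distinct positive roots. If $a$ is a reduced word for $vs_\gamma$, with $\gamma>0$ and $\ell(vs_\gamma)=\ell(v)+1$, then by strong exchange there is a unique $i$ such that $a^{(i)}$ is a reduced word for $v$, and $\gamma_i(a)=\gamma$.

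\begin{lem}\label{l:mate}
Suppose $a^{(i)}$ is a reduced word for $v$ and $a$ is not reduced. There is exactly one $j\ne i$ such that $a^{(j)}$ is reduced. This word represents $v$, and $\gamma_j(a)=-\gamma_i(a)$.
\end{lem}

\begin{proof}
Everything except the last equality is \cite[Lemma 21]{LS1}. It follows that the two roots give the same reflection. Say $i<j$. The word $a_{i+1}\cdots a_p$ is reduced, so $\gamma_j(a)>0$. The word $a_i\cdots a_p$ repeats a reflection and so is not reduced. Hence $\gamma_i(a)<0$.
\end{proof}

We call $j$ the \emph{mate} of $i$.

\subsection{Type A}
Consider reduced words in integer letters. The Coxeter-Knuth move $\kappa_j$ acts in positions $j,j+1,j+2$ by $bac\leftrightarrow bca$ or $acb\leftrightarrow cab$ for $a<b<c$, or by $b\,(b+1)\,b\leftrightarrow(b+1)\,b\,(b+1)$. A \emph{classical bump} is specified by an element $v$ and a direction $d=\pm1$. It adds $d$ to the letter whose deletion leaves a reduced word for $v$. While the word is not reduced, it passes to the mate and adds $d$ again.

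\begin{prop}[{\cite{Li}, \cite[\S\S2.3, 3.3]{HY}}]\label{p:A}
Classical bumps preserve descent sets and commute with every $\kappa_j$.
\end{prop}

The form stated here follows from the published one by translating and reflecting the alphabet.

\subsection{Type D}
Put $e_{-i}=-e_i$. For $i\ne\pm j$, the root $e_j-e_i$ is positive when $i<j$, and its reflection is the signed transposition $t_{ij}$. The simple roots are
\[
\alpha_1=e_2-e_1,\qquad \alpha_{\bar1}=e_2+e_1,\qquad \alpha_k=\alpha_{\bar k}=e_{k+1}-e_k\quad(k\ge2).
\]
From now on a type $D$ \emph{word} is a signed word. Its \emph{flattening} is $|a|=|a_1|\cdots|a_p|$. We say that $i$ is a \emph{descent} of $a$ if $a_i>a_{i+1}$, and a \emph{peak} if $|a_{i-1}|<|a_i|>|a_{i+1}|$. Thus descents use the signs and peaks do not. Adjacent letters of a reduced word have different absolute values unless they are $1$ and $\bar1$. The type $D$ Stanley symmetric function \cite{BH,Lam} is
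\[
E_w=\sum_{a\in R^\pm(w)}L_{\Des(a)},
\]
where $L_S$ is the fundamental quasisymmetric function of degree $\ell(w)$ indexed by $S$.

\begin{lem}[Billey \cite{Bi}]\label{l:terminate}
In the notation of Theorem~\ref{t:transition}, $w$ is the only element $vt_{rs'}$ with $s'>r$ and length $\ell(v)+1$. Repeatedly replacing $w$ by an element of $T(w)$ leads to an increasing element in finitely many steps.
\end{lem}

\begin{proof}
We use the usual criterion for simply laced types. For $\gamma>0$, we have $\ell(vs_\gamma)=\ell(v)+1$ exactly when $v\gamma>0$ and $\gamma$ is not a sum of two positive roots that $v$ keeps positive. Now $v$ increases after position $r$, and $s$ is the first position after $r$ with $v(s)>v(r)$. This gives the first claim.

Let $w'=vt_{ir}\in T(w)$. Then $w'(r)=v(i)<v(r)<w(r)$. We claim that $w'$ increases after position $r$. This is clear if $|i|<r$. If $i=-j$ with $j>r$, then $w'(j)=-v(r)<v(j)$. For $r<k<j$, the criterion applied to $e_j+e_r=(e_j-e_k)+(e_k+e_r)$ gives $v(k)<-v(r)$. This proves the claim. So the pair $(r,w(r))$ decreases lexicographically at each step, while $|w(r)|\le r+\ell(w)$.
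\end{proof}

\subsection{Shifted tableaux}
Let $T$ be a marked tableau. Its \emph{tableau word} $a(T)$ is defined as follows. Suppose $k$ lies in row $i$ and column $j$. If $j>i$, the $k$th letter is $\pm(j-i+1)$, and it is negative exactly when $k$ is marked. If $j=i$, the $k$th letter is $(-1)^i$. The set $\Des(T)=\Des(a(T))$ is the usual descent set of a marked tableau, and $P_\lambda=\sum_T L_{\Des(T)}$ over marked tableaux of shape $\lambda$. We use the standard description of these words as linear extensions of a heap.

\begin{prop}[see \cite{Ste}]\label{p:heap}
The inverses of the increasing elements of $D_\infty$ are fully commutative. They can be indexed as $u_\lambda$, for strict partitions $\lambda$, so that $T\mapsto a(T)$ is a bijection from the marked tableaux of shape $\lambda$ to $R^\pm(u_\lambda)$.
\end{prop}

Haiman's involution $h_i$ acts on standard shifted tableaux \cite{Ha}; see also \cite[\S4]{BHRY}. Let $\pi\in S_4$ be the relative order of the positions of $i,i+1,i+2,i+3$ in the row reading word, which reads the shortest row first. If $\pi$ occurs in the list
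\begin{equation}\label{e:haiman}
\begin{array}{cccc}
1324\leftrightarrow1342,&2314\leftrightarrow2341,&1423\leftrightarrow1243,&2413\leftrightarrow2143,\\
3412\leftrightarrow3142,&1432\leftrightarrow4132,&2431\leftrightarrow4231,&3421\leftrightarrow3241,
\end{array}
\end{equation}
then $h_i$ rearranges these four entries so that $\pi$ is replaced by the other member of its pair. Otherwise $\pi$ has no peak, and $h_i$ fixes the tableau.

\section{Pushes, bumps, and the Little bijection}\label{s:bumps}

\subsection{Arbitrary type}
For any $m$ we have
\begin{equation}\label{e:level}
\lev(s_i\Lambda)=\lev\Lambda-\ip{\Lambda}{\alpha_i}\sum_j a_{ij}m_j .
\end{equation}
Suppose that $m$ is null, so that every $\Lambda'\in W\Lambda$ has level $L\geq 0$. A \emph{slot} of $\Lambda'$ is a pair $(x,k)$, where $x$ is a colored letter and $1\le k\le|\ip{\Lambda'}{\alpha_x}|$. Its sign is that of $\ip{\Lambda'}{\alpha_x}$. There are $L$ more positive slots than negative ones. A \emph{push rule} chooses, for each $\Lambda'\in W\Lambda$, a matching of all the negative slots with positive slots, and a numbering of the $L$ slots left over.

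Fix $v$ and let $p=\ell(v)+1$. A \emph{state} is a triple $(a,i,k)$ such that $a^{(i)}\in R_m(v)$ and $(a_i,k)$ is a slot of $\Lambda'=s_{a_{i+1}}\cdots s_{a_p}\Lambda$. We call $a_i$ the \emph{active} letter. The sign of the state is the sign of $\ip{\Lambda'}{\alpha_{a_i}}=\ip{\Lambda}{\gamma_i(a)}$. The positive and negative states with $a$ reduced are the elements of $X^+(v,\Lambda)$ and $X^-(v,\Lambda)$.

\begin{defn}[Little bump]\label{d:bump}
Start from a state in $X^+(v,\Lambda)$.
\begin{enumerate}
\item[Step 1:] If the slot $(a_i,k)$ is left over, stop and return $a^{(i)}$, $i$ and the number of that slot. Otherwise \emph{push}: replace $(a_i,k)$ by the slot matched with it.
\item[Step 2:] If the word is now reduced, stop and return the state. Otherwise replace $i$ by its mate, keep $k$, and go to Step 1.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{t:general}]
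There are finitely many states. Pushes form one partial matching on them, and by Lemma~\ref{l:mate} passage to the mate forms another. Both matchings pair positive states with negative states. The states missed by the second matching are those of $X^+\sqcup X^-$. The states missed by the first are positive, and they are indexed by $R_m(v)\times[p]\times[L]$.

The algorithm follows the alternating path that starts at an element of $X^+$. It therefore stops, either in $X^-$ or at a state with no push. Conversely, follow the alternating path backward from a state of either of these kinds. Every negative state has a push, so the path ends in $X^+$. This proves bijectivity.

For the converse, take $v=s_j$ and $\Lambda$ of level zero. The words covering $v$ are $ji$ and $ij$ for $i\ne j$, with roots $\alpha_i$ and $s_j\alpha_i$. By \eqref{e:level},
\[
|X^+|-|X^-|=m_j\bigl(\lev\Lambda+\lev(s_j\Lambda)\bigr)=-m_j\ip{\Lambda}{\alpha_j}\sum_i a_{ji}m_i .
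\]
Since $|I|\ge2$, we can choose $\Lambda$ with $\ip{\Lambda}{\alpha_j}\ne0$.
\end{proof}

\subsection{Type D}
Take $\Lambda=e_r$ with $r\geq1$. This weight has level zero. All pairings with roots are $0$ or $\pm1$, so we drop the index $k$.

Think of a wire that enters the word from the right at \emph{height} $r$, where a letter $x$ exchanges the heights $|x|$ and $|x|+1$. If the wire has height $h$ just to the right of the active letter $x$, then $\Lambda'=\pm e_h$ and $h\in\{|x|,|x|+1\}$. We use the following push rule.
\begin{itemize}
\item If $h=|x|+1$, push \emph{out}: increase $|x|$ by one and keep the sign.
\item If $h=|x|\ge2$, push \emph{in}: decrease $|x|$ by one and keep the sign.
\item If $h=|x|=1$, \emph{flip}: replace $x$ by $-x$.
\end{itemize}
The formulas for the $\alpha_x$ show that this matches positive slots with negative slots. The same instructions run the inverse bijection. We therefore regard the bump as an involution $B_{v,r}$ of $X^+(v,e_r)\sqcup X^-(v,e_r)$ that exchanges the two parts. For example, with $v=s_1s_{\bar1}s_2$ and $r=1$, the run
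\[
1\ \underline{2}\ \bar1\ 2\ \to\ \underline{1}\ 1\ \bar1\ 2\ \to\ \bar1\ 1\ \underline{\bar1}\ 2\ \to\ \bar1\ \underline{1}\ 1\ 2\ \to\ \bar1\ 2\ 1\ 2
\]
consists of a push in, two flips and a push out. The underlined letter is the next to be pushed.

The family of all bumps has two symmetries. \emph{Negation} changes the sign of every letter. \emph{Reversal} reads words backward, and takes $B_{v,r}$ to $B_{v^{-1},|v(r)|}$.

\begin{lem}[Locality]\label{l:local}
Fix an interval of $k$ consecutive positions, called the window.
\begin{enumerate}
\item A bump changes the factor in the window by a sequence of bumps of that factor.
\item Let $\phi$ be an involution on reduced words of length $k$ that preserves the group element and commutes with all bumps. Then $\phi$, applied in the window, commutes with all bumps of longer words.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose the active position enters the window, either at the start or from a mate outside. At that moment the factor $c$ in the window is reduced, since it is a factor of a reduced word. While $c$ is not reduced, the mate lies in the window and is the mate computed in $c$. Once $c$ is reduced again, its roots are distinct and positive, so by Lemma~\ref{l:mate} any mate lies outside. Each visit to the window is thus a bump of $c$. Its parameters are the element obtained by deleting the active letter from $c$ and the height of the wire at the right end of the window. This proves (1).

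For (2), compare the runs on two words that differ by $\phi$ in the window. Between visits, the windows are reduced words for the same element. Only that element affects the heights outside the window, whether the whole word is reduced, and which outside position, if any, is the mate. If the mate is inside the window for one word, it is therefore inside for the other. The two deletions then leave the same element in the window, since both full words become words for $v$. So the two visits apply the same bump, and by hypothesis the windows still differ by $\phi$ afterward.
\end{proof}

\begin{defn}
The \emph{toggle} $\tau_i$ negates whichever of $a_i,a_{i+1}$ has larger absolute value. If these letters are $1$ and $\bar1$, it interchanges them. A \emph{toggle class} is an orbit under all the $\tau_i$.
\end{defn}

Toggles preserve the group element and the flattening.

\begin{lem}\label{l:toggle}
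Bumps commute with toggles and preserve descent sets and peak sets.
\end{lem}

\begin{proof}
For toggles and descents, Lemma~\ref{l:local} reduces us to words $xy$ of length two. Suppose $|x|<|y|$, so that the sign of $y$ decides whether there is a descent. If a push makes $|x|=|y|\ge2$, then the other letter is pushed in the same direction. Hence the run is independent of the sign of $y$, preserves that sign, and ends with $|x|<|y|$, with one exception. The exception is $x=\eta=\pm1$ with $y=\pm2$ pushed in. Then the two runs are
\[
(\eta,2\eta)\to(\eta,\eta)\to(-\eta,\eta)\qquad\text{and}\qquad(\eta,-2\eta)\to(\eta,-\eta).
\]
The results differ by a toggle, and descents are preserved. Reversal handles $|x|>|y|$. The four bumps that apply to $1\bar1$ and $\bar11$ are the inverses of the exceptional cases and of their reversals.

Finally, $i$ is a peak of $a$ if and only if $\tau_{i-1}a=\tau_ia$. So peaks are preserved too.
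\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transition}]
The positive roots that pair to $-1$ with $e_r$ are the $e_{s'}-e_r$ with $s'>r$. Those that pair to $1$ are the $e_r-e_i$ with $i<r$ and $i\ne0,-r$. By Lemma~\ref{l:terminate}, $X^-(v,e_r)=R^\pm(w)$, and by definition $X^+(v,e_r)=\bigsqcup_{w'\in T(w)}R^\pm(w')$. Now apply Theorem~\ref{t:general} and Lemma~\ref{l:toggle}.
\end{proof}

Lemma~\ref{l:terminate}, Proposition~\ref{p:heap} and reversal give the following.

\begin{cor}\label{c:exist}
Every reduced word communicates with a word for an increasing element, and also with a tableau word.
\end{cor}

\section{Coxeter-Knuth moves and the Little bijection}\label{s:moves}

Consider reduced words of length four that have a peak. The toggle class of such a word has four members, distinguished by whether positions $1$ and $3$ are descents. We pair each class with peak $2$ with a \emph{partner} class with peak $3$. Call a word \emph{forked} if it contains both $1$ and $\bar1$.

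The flattening of an unforked word is a reduced word of type $A$. It has two local minima, one on each side of the peak, which we call \emph{valleys}. The toggle class is determined by the flattening and the signs $(\epsilon,\delta)$ of the left and right valleys.

\begin{defn}\label{d:partner}
An unforked class with peak $2$, flattening $x$ and valley signs $(\epsilon,\delta)$ has the partner with the following flattening $y$ and valley signs.
\[
\begin{array}{c|c|c|c|c}
\text{case}&x&y&\text{pattern of }y&\text{signs}\\ \hline
\text{I}&x_1<x_2>x_3<x_4&\kappa_2x&y_1<y_2<y_3>y_4&(\epsilon,\delta)\\
\text{II}&x_1<x_2>x_3<x_4&\kappa_2x&y_1>y_2<y_3>y_4&(\delta,-\epsilon)\\
\text{III}&x_1<x_2>x_3>x_4&\kappa_1x&y_1>y_2<y_3>y_4&(\epsilon,\delta)
\end{array}
\]
The forked classes are paired by the following relations between representatives, together with their images under negation and reversal.
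\[
\begin{array}{lll}
\text{(F1)}&1\ x\ \bar1\ y\ \leftrightarrow\ 1\ x\ y\ \bar1&(2\le x<y),\\
\text{(F2)}&1\ x\ \bar1\ \bar y\ \leftrightarrow\ 1\ \bar1\ x\ \bar y&(2\le y<x),\\
\text{(F3)}&1\ 2\ \bar1\ 2\ \leftrightarrow\ 1\ \bar1\ 2\ \bar1.&
\end{array}
\]
\end{defn}

\begin{lem}\label{l:partner}
Every class $K$ with a peak has exactly one partner $K^*$. Partners represent the same element, and the pairing commutes with negation and reversal. The flattening of $K^*$ depends only on that of $K$.
\end{lem}

\begin{proof}
Case II occurs exactly when $x_3<x_1$ and $x_4<x_2$, and then $y=x_1x_3x_2x_4=\kappa_1x$. Hence reversal exchanges cases I and III and preserves case II. It turns the pair of signs $(\epsilon,\delta)\leftrightarrow(\delta,-\epsilon)$ into $(-\epsilon,\delta)\leftrightarrow(\delta,\epsilon)$, which follows the same rule. So the unforked pairing is symmetric under reversal, and each unforked class has exactly one partner.

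A braid move occurs only for $x=(x_1,b+1,b,b+1)$ with $x_1<b$ or $x=(b,b+1,b,x_4)$ with $x_4<b$. So no letter $1$ takes part in one. A letter $1$ is the left valley of both $x$ and $y$, or the right valley of both, in cases I and III. In case II it can only be $x_3=y_2$. In every case it keeps its sign. Thus partners represent the same element.

In a forked word with peak $2$, the letters $\pm1$ occupy the positions $\{1,3\}$, $\{1,4\}$, $\{3,4\}$ or $\{1,3,4\}$. Up to negation, the first possibility gives the three left sides above. The other three give the reversals of the right sides of (F1), (F2) and (F3), respectively. So each forked class is listed once. Each relation is a Coxeter relation.

The only flattenings shared by forked and unforked classes are $121y$ and $12y1$ with $y\ge3$, and their reversals. On these, (F1) agrees with case I.
\end{proof}

\begin{defn}
The move $\beta_i$ acts on the window $a_ia_{i+1}a_{i+2}a_{i+3}$. It fixes a window with no peak. It replaces a window with a peak by the word in the partner class that has the same descents in its first and third positions. The \emph{Coxeter-Knuth moves} of type $D$ are the involutions $\tau_i$ and $\beta_i$.
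\end{defn}

\begin{thm}\label{t:commute}
Every bump commutes with every $\beta_i$.
\end{thm}

\begin{proof}
By Lemmas~\ref{l:local} and~\ref{l:toggle}, it suffices to prove
\begin{equation}\label{e:commute}
B(K^*)=B(K)^*
\end{equation}
for each class $K$ of length four with a peak and each bump $B=B_{v,r}$ that applies to it. Both operations are involutions, so \eqref{e:commute} for $K$ is equivalent to \eqref{e:commute} for $K^*$ and to \eqref{e:commute} for $B(K)$. We may assume that $K$ has peak $2$.

\smallskip\noindent\emph{Case 1: neither $K$ nor $B(K)$ is forked.}
Choose $a\in K$ and $a'\in K^*$, and let $b=B(a)$.

Suppose first that $v$ involves neither $s_1$ nor $s_{\bar1}$, and that $r=1$. Then the wire stays at height $1$, and $B$ just flips the unique letter $\pm1$ of $a$ and of $a'$. By the proof of Lemma~\ref{l:partner}, the results are partners.

Otherwise we claim that, after negating if necessary, no word in the run from $a$ to $b$ contains $\bar1$. The intermediate words are not reduced, so they use only generators occurring in $v$. This proves the claim if $v$ involves $s_1$ or $s_{\bar1}$, since $a$ and $b$ are unforked. If $v$ involves neither and $r\ge2$, then $\Lambda'$ is always some $e_h$ with $h\ge2$. All pushes of a run start from states of the same sign, so they are all in or all out. Hence at most one of $a,b$ contains a letter $\pm1$, and the claim follows.

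The run thus takes place in the subgroup generated by $s_1,s_2,\dots$. It has no flips, and $\Lambda'$ is always some $e_h$ with $h>0$, so all pushes have the same direction. Therefore $|b|$ is a classical bump of $|a|$, and the sign in each position is unchanged.

Apply the same classical bump to $|a'|$, and give the result the signs of $a'$, position by position. Call this word $b'$. By Proposition~\ref{p:A}, the flattenings $|b|,|b'|$ differ by the same $\kappa_j$ as $|a|,|a'|$ and have the same respective descent sets. So they fall under the same case of Definition~\ref{d:partner}, with valleys in the same positions. Hence $b'\in B(K)^*$. In particular, neither $a'$ nor $b'$ contains $\bar1$. Each letter changes monotonically during a classical bump, so no word between $a'$ and $b'$ contains $0$ or $\bar1$. The type $D$ run on $a'$ therefore follows the classical run, and $B(a')=b'$.

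\smallskip\noindent\emph{Case 2: $K$ or $B(K)$ is forked.}
By the equivalences above, negation and reversal, we may assume that $K$ and $K^*$ are the classes of the two sides of (F1), (F2) or (F3). The tables below run every applicable bump on both sides. They list the word after each push, except where only the last word is indicated. The final column names the relation between the classes of the last two words, up to negation and reversal.

In (F1) and (F2) the two sides differ by commuting letters that involve disjoint heights. A bump is then specified, on both sides at once, by the first letter pushed and the kind of push. Each of the four letters has two possible pushes. In the rows with primed letters, a push that makes two letters equal in absolute value is followed by a push of the other one in the same direction. These steps are the same on both sides.

\medskip\noindent
Relation (F1), with $2\le x<y$. Below, $2\le x'<y'$.
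{\small\[
\begin{array}{l|l|l|c}
\text{first push}&\text{run on }1 x \bar1 y&\text{run on }1 x y \bar1&\\ \hline
y=3\text{ in}&1 2 \bar1 2&1 2 2 \bar1,\ \ 1 1 2 \bar1,\ \ \bar1 1 2 \bar1&\text{F3}\\
x=2\text{ in}&1 1 \bar1 y,\ \ \bar1 1 \bar1 y,\ \ \bar1 1 1 y,\ \ \bar1 2 1 y&1 1 y \bar1,\ \ \bar1 1 y \bar1,\ \ \bar1 1 y 1,\ \ \bar1 2 y 1&\text{F1}\\
x\text{ or }y,\text{ otherwise}&\text{ends at }1 x' \bar1 y'&\text{ends at }1 x' y' \bar1&\text{F1}\\
1\text{ out}&\text{ends at }2 x' \bar1 y'\ \ (x'\ge3)&\text{ends at }2 x' y' \bar1&\text{I}\\
1\text{ flip},\ x=2&\bar1 2 \bar1 y&\bar1 2 y \bar1&\text{I}\\
1\text{ flip},\ x\ge3&\bar1 x \bar1 y,\ \ \bar1 x \bar2 y&\bar1 x y \bar1,\ \ \bar1 x y \bar2&\text{I}\\
\bar1\text{ flip},\ x=2&1 2 1 y&1 2 y 1&\text{I}\\
\bar1\text{ flip},\ x\ge3&1 x 1 y,\ \ 2 x 1 y&1 x y 1,\ \ 2 x y 1&\text{I}\\
\bar1\text{ out},\ x\ge3&1 x \bar2 y&1 x y \bar2&\text{I}\\
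\bar1\text{ out},\ x=2,\ y\ge4&1 2 \bar2 y,\ \ 1 3 \bar2 y&1 2 y \bar2,\ \ 1 3 y \bar2&\text{I}\\
\bar1\text{ out},\ x=2,\ y=3&1 2 \bar2 3,\ \ 1 3 \bar2 3&1 2 3 \bar2&\text{I}
\end{array}
\]}

\noindent
Relation (F2), with $2\le y<x$. Below, $2\le y'<x'$.
{\small\[
\begin{array}{l|l|l|c}
\text{first push}&\text{run on }1 x \bar1 \bar y&\text{run on }1 \bar1 x \bar y&\\ \hline
x=3\text{ in}&1 2 \bar1 \bar2&1 \bar1 2 \bar2,\ \ 1 \bar1 2 \bar1&\text{F3}\\
\bar y=\bar2\text{ in}&1 x \bar1 \bar1,\ \ 1 x 1 \bar1,\ \ 2 x 1 \bar1&1 \bar1 x \bar1,\ \ 1 1 x \bar1,\ \ 2 1 x \bar1&\text{F2}\\
x\text{ or }\bar y,\text{ otherwise}&\text{ends at }1 x' \bar1 \overline{y'}&\text{ends at }1 \bar1 x' \overline{y'}&\text{F2}\\
1\text{ out}&2 x \bar1 \bar y&2 \bar1 x \bar y&\text{II}\\
\bar1\text{ flip}&1 x 1 \bar y,\ \ 2 x 1 \bar y&1 1 x \bar y,\ \ 2 1 x \bar y&\text{II}\\
\bar1\text{ out},\ y\ge3&1 x \bar2 \bar y&1 \bar2 x \bar y&\text{I}\\
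\bar1\text{ out},\ y=2,\ x\ge4&1 x \bar2 \bar2,\ \ 1 x \bar2 \bar3&1 \bar2 x \bar2,\ \ 1 \bar2 x \bar3&\text{I}\\
\bar1\text{ out},\ y=2,\ x=3&1 3 \bar2 \bar2,\ \ 1 3 \bar2 \bar3&1 \bar2 3 \bar2&\text{I}
\end{array}
\]}

\noindent
The remaining bump of (F2) flips the first letter to $\bar1$. On both sides its mate is the other $\bar1$, which is pushed out. The runs then continue as in the last three rows, with first letter $\bar1$.

\medskip\noindent
For (F3), three deletions leave a reduced word, and each allows two values of $r$.
{\small\[
\begin{array}{c|c|l|l|c}
v&r&\text{run on }1 2 \bar1 2&\text{run on }1 \bar1 2 \bar1&\\ \hline
2 \bar1 2&2&2 2 \bar1 2,\ \ 2 3 \bar1 2&2 \bar1 2 \bar1,\ \ 2 \bar1 2 \bar2,\ \ 2 \bar1 3 \bar2&\text{II}\\
2 \bar1 2&3&\bar1 2 \bar1 2,\ \ \bar1 2 \bar1 3&\bar1 \bar1 2 \bar1,\ \ \bar1 \bar2 2 \bar1,\ \ \bar1 \bar2 3 \bar1&\text{I}\\
1 \bar1 2&1&1 1 \bar1 2,\ \ \bar1 1 \bar1 2,\ \ \bar1 1 1 2,\ \ \bar1 2 1 2&1 \bar1 2 1&\text{F3}\\
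1 \bar1 2&2&1 3 \bar1 2&1 \bar1 2 \bar2,\ \ 1 \bar1 3 \bar2&\text{F2}\\
1 2 \bar1&2&1 2 \bar1 1&1 1 2 \bar1,\ \ 2 1 2 \bar1&\text{F3}\\
1 2 \bar1&3&1 2 \bar1 3&1 \bar2 2 \bar1,\ \ 1 \bar2 3 \bar1&\text{F1}
\end{array}
\]}

\noindent
In every row the last two words lie in partner classes. This proves \eqref{e:commute}.
\end{proof}

\section{Insertion and shifted dual equivalence}\label{s:insertion}

Our insertion is modeled on Kra\'skiewicz's, but it is phrased entirely in terms of moves, peaks and descents. A \emph{row} is a reduced word whose signed letters increase. A row has no peak.

\begin{lem}\label{l:row}
\begin{enumerate}
\item The toggle class of a reduced word with no peak contains exactly one row.
\item Let a reduced word have length $n+1$ and peak set $\{n\}$. Apply $\beta_{n-2},\beta_{n-3},\dots,\beta_1$ in this order. After $\beta_i$ has been applied, the peak set is $\{i+1\}$.
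\end{enumerate}
\end{lem}

\begin{proof}
(1) The flattening strictly decreases and then strictly increases, except that its minimum may be a pair $1,\bar1$. Toggles interchange this pair and change the signs of the nonminimal letters freely. In a row, the letters left of the minimum are negative, those to the right are positive, and the pair is $\bar1\,1$.

(2) By Corollary~\ref{c:exist}, Lemma~\ref{l:toggle} and Theorem~\ref{t:commute}, we may assume that the word is a tableau word. Its flattening must then be $1\,2\cdots n\,1$. Each move in turn shifts the last $1$ one place to the left.
\end{proof}

\begin{defn}[Insertion]
Insert the letters of a reduced word $a$ from left to right into a list of rows, initially empty. Each letter enters the first row. When a letter $x$ enters row $j$, with current contents $c=c_1\cdots c_n$, do the following.
\begin{enumerate}
\item If $c$ is empty, the row becomes $x$. Stop.
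\item If $c$ is nonempty and $cx$ has no peak, the row becomes the row in the toggle class of $cx$. Stop.
\item If $cx$ has a peak, apply $\beta_{n-2},\dots,\beta_1$ in this order to get a word $x'c'$, with $x'$ a letter. By Lemma~\ref{l:row}(2), $c'$ has no peak. The row becomes the row in the toggle class of $c'$, and $x'$ enters row $j+1$.
\end{enumerate}
Let $P(a)$ be the final list of rows. If the insertion of $a_k$ stops in row $j$, put $k$ at the end of row $j$ of $Q(a)$. Mark $k$ if the insertion stops by rule (2) and either $j$ is odd and $c_n>x$, or $j$ is even and $c_n<x$.
\end{defn}

For example, $P(1\,2\,\bar1\,2)$ has rows $\bar2\,\bar1\,2$ and $1$, and $Q(1\,2\,\bar1\,2)$ has unmarked rows $124$ and $3$.

At every stage, concatenate the rows from last to first, with the moving letter just after the row it is entering, and append the letters not yet inserted. Insertion changes this word by Coxeter-Knuth moves. In particular, $a$ is connected by moves to the \emph{reading word} of $P(a)$, the concatenation of its rows from last to first.

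\begin{lem}\label{l:invariant}
If a sequence of bumps takes $a$ to $b$, then $Q(a)=Q(b)$, and the same sequence takes the reading word of $P(a)$ to that of $P(b)$.
\end{lem}

\begin{proof}
Apply to $b$ the moves used to insert $a$. By Lemma~\ref{l:toggle} and Theorem~\ref{t:commute}, the two words remain related by the same bumps at every stage, so they have the same peaks and descents. The same rules therefore apply to both, and the toggles that produce a row for $a$ also produce a row for $b$. By Lemma~\ref{l:row}(1), these moves carry out the insertion of $b$, with the same stopping rows and marks.
\end{proof}

\begin{lem}\label{l:tableau}
For every marked tableau $T$ we have $Q(a(T))=T$, and $P(a(T))$ depends only on the shape of $T$.
\end{lem}

\begin{proof}
By Proposition~\ref{p:heap}, every word formed during the insertion is a tableau word of the same shape. In a tableau word, any two letters of absolute value $z$ have a letter of absolute value $z+1$ between them.

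Suppose inductively that the entries inserted so far have shape $\mu$, and that row $i$ of $P$ contains each absolute value $1,\dots,\mu_i$ once. Let the next entry lie in row $j$ of $T$. Its letter has absolute value $z=\mu_j+1$, and $\mu_i>z$ for all $i<j$.

When a letter $x$ with $|x|=z$ enters a row $c$ of index $i<j$, the word $cx$ contains the absolute value $z$ twice. So it has a peak, and rule (3) applies. The moves only permute the absolute values, by full commutativity. The word $c'$ has no peak, so it contains $z$ only once. Thus $|x'|=z$, and the row keeps its absolute values. In row $j$, the value $z$ exceeds all those present, so insertion stops there. The new entry of $Q$ is therefore in the correct cell.

For the marks, we claim that $x'$ and $x$ have opposite signs when $z\ge2$. The word $cx$ contains exactly one letter $\pm1$, so all its windows are unforked. By Lemma~\ref{l:row}(2), each word on the way from $cx$ to $x'c'$ has one peak, and hence two local minima. One minimum is the letter $\pm1$. Call the other the \emph{second minimum}. At the start it is $x$, to the right of $\pm1$. At the end it is $x'$, to the left of $\pm1$.

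Consider one move. In case I of Definition~\ref{d:partner}, the left minimum of the whole word is unchanged. The right minimum is the right valley of the window, both before and after the move, since otherwise one of the two words would have a second peak. So the second minimum keeps its sign and its side. Case III is the reversal of case I. In case II, for the same reason, the valleys of the window are the two minima of the whole word. The letter $\pm1$ is the smaller valley and changes sides, while the second minimum changes both its side and its sign. This proves the claim.

The letter entering row $j$ therefore has $(-1)^{j-1}$ times the sign of the original letter. It creates a descent exactly when it is negative. So the new entry is marked in $Q$ exactly when it is marked in $T$.

Finally, let $T$ have shape $\lambda$, and view the reading word of $P(a(T))$ as a tableau word. Row $i$ contains one cell from each of the first $\lambda_i$ diagonals. This must be the $i$th cell from the end of the diagonal. Cells on adjacent diagonals occur in the same order in all standard tableaux of shape $\lambda$. Hence $\lambda$ determines the sign of the letter $\pm1$ in row $i$, and whether the absolute value $z$ precedes $z-1$ there. In a row with absolute values $1,\dots,\lambda_i$, the letter of absolute value $z\ge2$ is negative exactly when it precedes $z-1$. So $\lambda$ determines the row.
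\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The commutation statement is Lemma~\ref{l:toggle} together with Theorem~\ref{t:commute}. By Corollary~\ref{c:exist}, any word $a$ communicates with some $a(T)$. By Lemmas~\ref{l:invariant} and~\ref{l:tableau}, $T=Q(a)$. In particular, $Q(a)$ is a marked tableau, and words with the same $Q$ communicate. The converse is Lemma~\ref{l:invariant}. This proves (1), and shows that each communication class contains exactly one tableau word. By reversal, each class contains exactly one word for an increasing element, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graph}]
Words with the same $P$ are connected to its reading word, and hence to each other. By Lemma~\ref{l:tableau}, each $CK_D(u_\lambda)$ is therefore connected.

Let $C$ be a component of $CK_D(w)$, and choose a sequence of bumps taking one of its words to a tableau word, of shape $\lambda$ say. Bumps are invertible and commute with moves. So this sequence is an isomorphism from $C$ onto $CK_D(u_\lambda)$. It preserves descents, and by Lemmas~\ref{l:invariant} and~\ref{l:tableau} it is the map $a\mapsto a(Q(a))$. The same lemmas show that $P$ is constant on $C$.

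By Lemma~\ref{l:partner}, the flattened words formed during insertion depend only on $|a|$. The stopping rows depend only on their peaks. So the unmarked recording tableau depends only on $|a|$, and toggles fix it.

It remains to compare $\beta_i$ with $h_i$ on a tableau word $a=a(T)$. Let $k<l\le k+3$ be entries of $T$. If $l$ is not in a later row than $k$, then $|a_l|>|a_k|$. If $l$ is in a later row, then $|a_l|\le|a_k|$. Otherwise $l$ would be at least two columns to the right of $k$, and three other cells would have entries between $k$ and $l$. So $l$ precedes $k$ in the row reading word exactly when $|a_l|\le|a_k|$. Thus the permutation $\pi$ in \eqref{e:haiman} is the standardization of the flattened window $x_1x_2x_3x_4$, with later equal letters counted as smaller.

Adjacent $x_j$ are distinct, so the window and $\pi$ have the same peaks. Since both maps are involutions, we may suppose that the peak is $2$. No braid move applies to $a$, so $\beta_i$ interchanges two adjacent letters of the flattening. If $x_3<x_4$, it interchanges positions $3,4$ when $x_2<x_4$ and positions $2,3$ when $x_2>x_4$. If $x_3>x_4$, it interchanges positions $1,2$ when $x_1<x_3$ and positions $2,3$ when $x_1>x_3$. These strict inequalities survive standardization, and the list \eqref{e:haiman} follows exactly the same rule. Hence $\beta_i$ acts as $h_i$.
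\end{proof}

\section{Affine types}\label{s:affine}

\begin{proof}[Proof of Theorem~\ref{t:affine}]
Since $\Lambda$ is nonzero and has level zero, the push rule matches some positive slot $(x,k)$ of $\Lambda$ with a negative slot $(y,k')$. Let $i\ne i'$ be the nodes of the colored letters $x$ and $y$, and choose a third node $j$.

Let $A$ be the fundamental alcove, and let $\mathcal C$ be the cone containing $A$ that is bounded by its walls other than wall $0$. An element $w$ is Grassmannian exactly when $w^{-1}A\subset\mathcal C$. Choose a vertex of type $j$ in the interior of $\mathcal C$. The alcoves containing it all lie in $\mathcal C$, and they correspond to a coset $W_{I\setminus\{j\}}\,v$. Take $v$ to be the shortest element of this coset. Then $s_iv$ and $s_{i'}v$ are distinct Grassmannian elements of length $\ell(v)+1$.

Let $c\in R_m(v)$, and run the bump for $v$ and the weight $v^{-1}\Lambda$ from the state $(xc,1,k)$. The weight at the active letter is $\Lambda$, so the first push produces $yc$. This word is reduced, and the bump stops.
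\end{proof}

\section{Open problems}

\begin{enumerate}
\item Lam and Shimozono \cite{LS1} extend their bump from words to factorizations, and so obtain identities of affine Stanley symmetric functions. Can Theorem~\ref{t:general} be extended in the same way in affine types $B$, $C$ and $D$?
\item Is there a Little map on Hecke words that realizes the $K$-theoretic transition equations of \cite{Ma}?
\item Can the graphs $CK_D(w)$, with both kinds of edges, be characterized by local axioms like those of \cite[Thm.~1.4]{BHRY}?
\end{enumerate}

\end{document}
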